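\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title[Gerbes without cocycles]{\'Etale stacks without good presentations and gerbes without cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block and Daenzer attach a curved dga to a \v{C}ech--Deligne 2-cocycle on an \'etale groupoid. They ask whether every \'etale groupoid has a good refinement, on which such cocycles would account for all gerbes with connection. We show that the answer is yes in dimension at most two and no in every higher dimension, even up to Morita equivalence.

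The missing gerbes really occur. We construct flat gerbes and holomorphic gerbes that are not given by a cocycle on any \'etale presentation of the underlying stack. The obstruction is a dynamical form of Lusternik--Schnirelmann category. It applies to group actions on every closed simply connected manifold of dimension at least three, and it singles out $S^3$ among all 3-manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gerbe with connection on a manifold can be written down, on a good cover, as a triple $(\sigma,\theta,B)$ of a circle valued function, a 1-form and a 2-form. Block and Daenzer \cite{BD} observe that such a triple makes sense on any \'etale groupoid $\Gc$. It twists the convolution algebra of forms on $\Gc$, and they express Mukai duality through modules over the resulting algebra. They also show, for proper groupoids, that compatible triples on Morita equivalent groupoids give Morita equivalent algebras.

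For this to be a theory of all gerbes on an \'etale stack, each gerbe has to come from some triple. That is automatic if the stack is presented by a \textbf{good} groupoid, one whose manifolds $\Gc_k$ of composable arrows are acyclic for the sheaves in the Deligne complex. This leads to two questions, the first of which is left open in \cite[Section 7.4]{BD}:
\begin{enumerate}
\item Does every \'etale groupoid have a good refinement?
\item If not, is each individual gerbe with connection still given by a cocycle on some presentation of the stack?
\end{enumerate}
We answer both in the negative. We allow all \'etale presentations, and not only refinements by open covers.

\begin{thm}\label{T:notgood}
None of the following action groupoids is Morita equivalent to a good \'etale groupoid:
\begin{enumerate}
\item $\Zb$ acting on $S^n=\Rb^n\cup\{\infty\}$ by $x\mapsto 2x$, for $n\geq 3$.
\item $\Zb$ acting on $\Cb\Pb^n$ by $\operatorname{diag}(1,2,\dots,2^n)$, for $n\geq2$.
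\item A suitable finitely generated free group acting on $M$, where $M$ is any closed simply connected manifold of dimension at least three.
\end{enumerate}
\end{thm}

Call a gerbe with connection, or with $\bar\partial$-connection, \textbf{presentable} if it is given by a triple $(\sigma,\theta,B)$ on some \'etale presentation of its stack.

\begin{thm}\label{T:gerbes}\
\begin{enumerate}
\item Let $M$ be closed and simply connected, of dimension at least seven. There is an action of the free group $F_2$ on $M$ such that every flat gerbe on $M$ descends to $[M/F_2]$, while a gerbe with connection on $[M/F_2]$ is presentable only when its Dixmier--Douady class in $H^3(M;\Zb)$ is zero.
\item There is a holomorphic action of $F_2$ on $M=SL_2(\Cb)$ such that every holomorphic gerbe on $M$ descends to $[M/F_2]$, while a gerbe with $\bar\partial$-connection on $[M/F_2]$ is presentable only when its class in $H^3(M;\Zb)=\Zb$ is zero.
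\item There is a complex \'etale stack of dimension two carrying a holomorphic gerbe that is not presentable.
\end{enumerate}
In $(1)$ and $(2)$ the vanishing of the class is also sufficient.
\end{thm}

Part (1) yields a flat gerbe that is not presentable whenever $H^3(M;\Zb)$ has torsion, for example when $M=(SU(3)/SO(3))\times S^2$. The next theorem shows that the dimension bounds in Theorem \ref{T:notgood} and Theorem \ref{T:gerbes}(3) are sharp.

\begin{thm}\label{T:good}\
\begin{enumerate}
\item Every \'etale groupoid of real dimension at most two has a good refinement.
\item A connected 3-manifold $M$ carries an action of a countable group whose action groupoid has no good refinement if and only if $M$ is diffeomorphic to $S^3$.
\item The action groupoid of a countable group on a connected aspherical manifold is Morita equivalent to a good groupoid.
\end{enumerate}
\end{thm}

Let us explain the mechanism for the dilation of $S^3$. Any presentation of $[S^3/\Zb]$ contains a chart around $0$ and a chart around $\infty$. These may be tiny, but after applying powers of the dilation they cover the sphere. A cocycle on the presentation therefore becomes a \v{C}ech cocycle for a cover of $S^3$ by two sets. Such a cover has no cohomology in degree two, so the generator of $H^2(S^3;U(1))=\Zb$ is never reached. Passing to finer presentations does not help, because the dynamics undoes the refinement.

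The closest earlier results concern a fixed groupoid. Kumjian \cite[Section 4]{Kum} gave a circle extension of an \'etale groupoid that does not come from a continuous 2-cocycle. Armstrong, Ng, Sims and Zhou \cite{ANSZ} gave one over a minimal groupoid that is topologically nontrivial over the interior of the isotropy. Kumjian's example glues two copies of a space along a line bundle, and it becomes a cocycle after refinement. Our proof of Theorem \ref{T:gerbes}(3) modifies it so that it survives all changes of presentation. In the positive direction, Moerdijk and Pronk \cite{MP} constructed good covers of orbifolds, and Tu \cite{Tu} recovered groupoid cohomology by a \v{C}ech procedure in which every $\Gc_k$ is covered separately. Counting open sets is the idea behind Lusternik--Schnirelmann category, of which Colman and Mac\'ias-Virg\'os \cite{CM} introduced a transverse version for foliations.

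Our results concern the scope of the framework of \cite{BD}. They do not affect its duality theorem, which is about proper groupoids, and they do not address the duality for singular torus fibers raised at the end of that paper.

Here is the plan. Section \ref{S:cech} compares cocycles with stack cohomology, and Section \ref{S:obstruction} gives the obstruction. Theorems \ref{T:notgood}, \ref{T:gerbes} and \ref{T:good} are proved in Sections \ref{S:notgood}, \ref{S:gerbes} and \ref{S:good} respectively.

\section{Cocycles and stack cohomology}\label{S:cech}

\subsection{The comparison map}
The objects and arrows of a groupoid will be Hausdorff, second countable manifolds without boundary. A \textbf{presentation} of an \'etale stack $\Xc$ is an \'etale surjection $\Gc_0\to\Xc$ together with the associated groupoid $\Gc$. Thus $\Gc_k$ is the fiber product of $k+1$ copies of $\Gc_0$ over $\Xc$. Two \'etale groupoids are Morita equivalent exactly when they present equivalent stacks. A \textbf{refinement} of $\Gc$ is the presentation obtained by replacing $\Gc_0$ with the disjoint union of the members of a countable open cover.

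For an abelian sheaf $F$ on $\Xc$ there is a spectral sequence
\begin{equation}\label{E:ss}
E_1^{p,q}=H^q(\Gc_p;F)\Longrightarrow H^{p+q}(\Xc;F),
\end{equation}
natural for \'etale morphisms of groupoids (see \cite{Beh}, \cite{CrM}). Its term $E_2^{p,0}$ is the \v{C}ech-groupoid cohomology $\check H^p(\Gc;F)$ of \cite{BD}. We call the edge homomorphism
\[ c_\Gc:\check H^p(\Gc;F)\longrightarrow H^p(\Xc;F) \]
the \textbf{comparison map}. It is an isomorphism when all the $\Gc_k$ are $F$-acyclic. There is a similar map in hypercohomology when $F$ is a bounded complex of sheaves.

We treat two complexes together. The Deligne complex is
\[ \Dc=\bigl(U(1)\xrightarrow{\,d\log\,}\sqrt{-1}\Ac^1\xrightarrow{\,d\,}\sqrt{-1}\Ac^2\bigr), \]
and on a complex stack the truncated Dolbeault complex is
\[ \Dc=\bigl(\Cb^*\xrightarrow{\,\bar\partial\log\,}\Ac^{0,1}\xrightarrow{\,\bar\partial\,}\Ac^{0,2}\bigr). \]
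In both cases the term of degree zero is a sheaf of smooth functions, which we denote by $\Tc$. On a Hausdorff manifold $N$ the exponential sequence gives
\begin{equation}\label{E:exp}
H^k(N;\Tc)\simeq H^{k+1}(N;\Zb)\qquad(k\geq1).
\end{equation}
Sheaves of forms are fine. Hence $\Gc$ is good precisely when
\begin{equation}\label{E:good}
H^q(\Gc_k;\Zb)=0\qquad\text{for all }q\geq2\text{ and }k\geq0.
\end{equation}

\subsection{Presentable gerbes}
Gerbes with connection, or with $\bar\partial$-connection, are classified by the hypercohomology group $H^2(\Xc;\Dc)$. The triples $(\sigma,\theta,B)$ of \cite{BD} are the cocycles for $\check H^2(\Gc;\Dc)$. So a class is presentable when it lies in the image of $c_\Gc$ for some presentation $\Gc$.

A \textbf{flat gerbe} is a class in $H^2(\Xc;U(1)^\delta)$, where $U(1)^\delta$ is the constant sheaf. A \textbf{holomorphic gerbe} is a class in $H^2(\Xc;\Oc^*)$. We regard them as classes in $H^2(\Xc;\Dc)$ through the inclusions of $U(1)^\delta$ and $\Oc^*$ in the respective complexes.

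\begin{lem}\label{L:forget}
A class in $H^2(\Xc;\Dc)$ is in the image of $c_\Gc$ if and only if its underlying class in $H^2(\Xc;\Tc)$ is.
\end{lem}
\begin{proof}
Necessity follows from naturality. For the converse, let $\Dc'$ be the kernel of $\Dc\to\Tc$. Its terms are sheaves of forms, so $c_\Gc$ is an isomorphism for $\Dc'$ in every degree. Suppose the class underlying $x\in H^2(\Xc;\Dc)$ is $c_\Gc(y)$. The coboundary of $y$ in $\check H^3(\Gc;\Dc')$ maps to zero in $H^3(\Xc;\Dc')$, so it is zero. Thus $y$ lifts to some $x'\in\check H^2(\Gc;\Dc)$. The difference $x-c_\Gc(x')$ comes from $H^2(\Xc;\Dc')=\check H^2(\Gc;\Dc')$, so it is also in the image of $c_\Gc$.
\end{proof}

\begin{prop}\label{P:sufficient}
Let a countable group $\Gamma$ act on a manifold $M$. A class in $H^2([M/\Gamma];\Dc)$ whose Dixmier--Douady class in $H^3(M;\Zb)$ vanishes is presentable.
\end{prop}
\begin{proof}
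Let $y\in H^2([M/\Gamma];\Tc)$ be the underlying class, and consider \eqref{E:ss} for the action groupoid. By hypothesis $y$ has zero image in $E_\infty^{0,2}$. Its image in $E_\infty^{1,1}$ is represented by an element of $H^1(\Gamma\times M;\Tc)$, that is, by a line bundle on each $\{\gamma\}\times M$.

Let $\Gc$ be the refinement given by a cover of $M$ by balls. Each component of $\Gc_1$ maps into a ball in some $\{\gamma\}\times M$, so these line bundles become trivial on $\Gc_1$. In the spectral sequence of $\Gc$, the class $y$ therefore has zero image in both $E_\infty^{0,2}$ and $E_\infty^{1,1}$. It lies in $E_\infty^{2,0}$, which is the image of $c_\Gc$. Now apply Lemma \ref{L:forget}.
\end{proof}

We will produce classes on quotient stacks by the following standard fact.

\begin{lem}\label{L:free}
Let a countable free group $\Gamma$ act on $M$, and let $F$ be an abelian sheaf on $[M/\Gamma]$. Then $H^k([M/\Gamma];F)\to H^k(M;F)^\Gamma$ is surjective for all $k$.
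\end{lem}
\begin{proof}
For the action groupoid, \eqref{E:ss} has $E_2^{p,q}=H^p(\Gamma;H^q(M;F))$. This vanishes for $p\geq2$, so $E_2^{0,k}=E_\infty^{0,k}$.
\end{proof}

\section{The obstruction}\label{S:obstruction}

\begin{defn}
Fix a presentation $\Gc$ of $\Xc$ and an \'etale map $N\to\Xc$ from a manifold, which in this definition and the next proposition need not be Hausdorff. An open set $O\subset N$ is \textbf{liftable} if $O\to\Xc$ factors, up to 2-isomorphism, through $\Gc_0$.
\end{defn}

Equivalently, the \'etale surjection $\Gc_0\times_\Xc N\to N$ has a section over $O$. So every point has a liftable neighborhood. Open subsets of liftable sets are liftable, and so are unions of pairwise disjoint liftable sets.

\begin{prop}\label{P:obstruction}
If $N$ is covered by $m$ liftable open sets, then the composite
\[ \check H^k(\Gc;\Tc)\xrightarrow{\,c_\Gc\,}H^k(\Xc;\Tc)\longrightarrow H^k(N;\Tc) \]
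is zero for all $k\geq m$.
\end{prop}
\begin{proof}
Let $\mathcal U=\{O_1,\dots,O_m\}$ be the cover and choose lifts $O_i\to\Gc_0$. On $O_i\cap O_j$ the two lifts define a map to $\Gc_0\times_\Xc\Gc_0=\Gc_1$. These maps form a morphism from the \v{C}ech groupoid of $\mathcal U$ to $\Gc$, which presents $N\to\Xc$. By naturality the composite factors through $\check H^k(\mathcal U;\Tc)$. This group can be computed with alternating cochains, and a cover with $m$ members has no nonzero alternating cochains in degrees $k\geq m$.
\end{proof}

For the quotient map $M\to[M/\Gamma]$, a set $O$ is liftable if and only if its translate $\gamma O$ is. This gives sets that are liftable for all presentations at once.

\begin{defn}
An open set $O\subset M$ is \textbf{compressible} if there is a point of $M$ each of whose neighborhoods contains some translate $\gamma O$.
\end{defn}

A compressible set is liftable for every presentation of $[M/\Gamma]$, since the point in question has a liftable neighborhood. Below, a \textbf{disc} in $M$ is a smoothly embedded closed ball of the same dimension as $M$.

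\begin{lem}\label{L:discs}
Given finitely many disjoint discs in $M$, there is a diffeomorphism $f$ isotopic to the identity such that the interior of each disc is compressible for any action in which some element acts by $f$.
\end{lem}
\begin{proof}
Extend the discs to disjoint charts $\Rb^n\subset M$ in which they are the unit balls. In each chart take the vector field $-\rho(x)x$, where $\rho$ has compact support and equals $1$ on the unit ball. Let $f$ be the time one map. Its iterates shrink each disc to its center.
\end{proof}

\section{Stacks with no good presentation}\label{S:notgood}

\begin{cor}\label{C:criterion}
Let a countable free group $\Gamma$ act on a closed connected oriented manifold $M$ of dimension $d\geq2$, preserving the orientation. Suppose that for each presentation of $[M/\Gamma]$ one can cover $M$ by at most $d-1$ liftable open sets. Then $[M/\Gamma]$ has no good presentation.
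\end{cor}
\begin{proof}
If $\Gc$ is good then $c_\Gc$ is an isomorphism. By Proposition \ref{P:obstruction} and \eqref{E:exp}, the map
\[ H^{d-1}([M/\Gamma];\Tc)\longrightarrow H^{d-1}(M;\Tc)\simeq H^d(M;\Zb)=\Zb \]
is zero. But it is surjective by Lemma \ref{L:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:notgood}]
In each case we check the hypothesis of Corollary \ref{C:criterion}.

(1) Given a presentation, choose liftable neighborhoods $O_0$ of $0$ and $O_\infty$ of $\infty$. For large $r$ the liftable sets $2^rO_0$ and $O_\infty$ cover $S^n$, and $2\leq n-1$.

(2) Let $f=\operatorname{diag}(1,2,\dots,2^n)$. Let $p_0,\dots,p_n$ be the coordinate points, and let $P_j$ be the linear span of $p_0,\dots,p_j$. On $P_j\setminus P_{j-1}$ the iterates $f^r$ converge to $p_j$ uniformly on compact sets.

Given a presentation, we show by induction that $P_j$ is covered by $j+1$ liftable open subsets of $\Cb\Pb^n$. This is clear for $j=0$. Suppose $O_0,\dots,O_{j-1}$ cover $P_{j-1}$. The part $K$ of $P_j$ that they miss is a compact subset of $P_j\setminus P_{j-1}$. If $O$ is a liftable neighborhood of $p_j$, then $K\subset O_j:=f^{-r}(O)$ for large $r$. So $\Cb\Pb^n$ is covered by $n+1$ liftable sets, and $n+1\leq 2n-1$ for $n\geq2$.

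(3) Let $d=\dim M$. If $d=3$ then $M=S^3$ by Perelman's theorem, and (1) applies. Let $d\geq4$. Choose a handle decomposition with one $0$-handle and one $d$-handle, in which handles are attached in order of index and handles of equal index are disjoint.

We claim that the union of the handles of index at most one lies in the interior of a disc. The complement $M'$ of the open $0$-handle is simply connected. The cores of the $1$-handles are disjoint arcs in $M'$, so they are homotopic, relative to their endpoints, to disjoint embedded arcs in a collar of $\partial M'$. Homotopic embeddings of a compact $1$-manifold in a manifold of dimension at least four are isotopic, by general position. After an ambient isotopy, followed by one that makes the $1$-handles thin, all these handles lie in the interior of the union of the $0$-handle and the collar. That union is a disc, and its preimage under the isotopies proves the claim.

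Turning the decomposition upside down, the union of the handles of index at least $d-1$ also lies in the interior of a disc. For each of the $d-3$ indices $2\leq i\leq d-2$, the handles of index $i$ lie in the interiors of finitely many disjoint discs. We now have $d-1$ families of disjoint discs whose interiors together cover $M$. Apply Lemma \ref{L:discs} to each family, and let the free group of rank $d-1$ act through the resulting diffeomorphisms. For any presentation, the union of the interiors in each family is liftable.
\end{proof}

\begin{rem}
The groupoid in (1) is the holonomy groupoid, restricted to a complete transversal, of the suspension flow on $S^n\times S^1$. So good presentations can fail to exist for real analytic foliations by curves of closed manifolds.
\end{rem}

\section{Gerbes with no cocycle}\label{S:gerbes}

The first two parts of Theorem \ref{T:gerbes} use the case $m=k=2$ of the obstruction.

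\begin{cor}\label{C:two}
Let a countable group $\Gamma$ act on $M$. Suppose there are compressible open sets $O_+$ and $O_-$ such that $H^3(M;\Zb)\to H^3(O_+\cup O_-;\Zb)$ is injective. Then a class in $H^2([M/\Gamma];\Dc)$ is presentable if and only if its Dixmier--Douady class in $H^3(M;\Zb)$ is zero.
\end{cor}
\begin{proof}
For necessity apply Proposition \ref{P:obstruction} to $N=O_+\cup O_-$ and use \eqref{E:exp}. Sufficiency is Proposition \ref{P:sufficient}.
\end{proof}

\subsection{Flat gerbes}

\begin{proof}[Proof of Theorem \ref{T:gerbes}(1)]
Since $M$ is simply connected, it is homotopy equivalent to a finite CW complex with one $0$-cell and no $1$-cells \cite[Proposition 4C.1]{Hat}. Restriction to the $3$-skeleton is injective on $H^3$. This skeleton is obtained by attaching $3$-cells to a wedge of $2$-spheres. The suspension map $\pi_1(\bigvee S^1)\to\pi_2(\bigvee S^2)$ is onto, so the skeleton is homotopy equivalent to the suspension $K=C_+\cup C_-$ of a finite complex of dimension at most two. Here $C_\pm$ are the two cones.

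As $\dim M\geq7$, the map $K\to M$ is homotopic to a piecewise linear embedding for a smooth triangulation of $M$. Cones are collapsible, and a collapsible subpolyhedron of a smoothly triangulated manifold has a smooth regular neighborhood which is a disc \cite{Hir}. Let $O_\pm\supset C_\pm$ be the interiors of such discs. Then $H^3(M;\Zb)$ injects into $H^3(O_+\cup O_-;\Zb)$, because it injects into $H^3(K;\Zb)$.

Apply Lemma \ref{L:discs} to each of the two discs separately, and let $F_2$ act through the two diffeomorphisms. Corollary \ref{C:two} then determines the presentable classes. The generators are isotopic to the identity, so they act trivially on $H^2(M;U(1)^\delta)$. By Lemma \ref{L:free} every flat gerbe descends.
\end{proof}

The Dixmier--Douady classes of flat gerbes on $M$ form the torsion subgroup of $H^3(M;\Zb)$. So each nonzero torsion class gives a flat gerbe on $[M/F_2]$ that is not presentable.

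\begin{rem}
The proof is unchanged if one adds countably many free generators acting by diffeomorphisms isotopic to the identity. In particular the action can be made minimal.
\end{rem}

\subsection{The basic holomorphic gerbe}

A Stein manifold has the \textbf{density property} if the Lie algebra generated by its complete holomorphic vector fields is dense in the space of all holomorphic vector fields. We use two results from Anders\'en--Lempert theory.
\begin{enumerate}
\item[(a)] Complex semisimple Lie groups have the density property \cite{TV}.
\item[(b)] Let $\xi$ be a holomorphic vector field on a Stein manifold with the density property. On any compact set where the flow of $\xi$ exists up to time $T$, the time $T$ map is a uniform limit of automorphisms that are finite compositions of flows of complete holomorphic vector fields \cite{Var}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:gerbes}(2)]
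Identify $M=SL_2(\Cb)$ with the quadric $z_0^2+\dots+z_3^2=1$ in $\Cb^4$. It deformation retracts onto its real locus $S^3$. Put $e=(1,0,0,0)$, and consider the vector field
\[ \xi(z)=e-z_0z, \]
which is tangent to $M$. On $S^3$ it is the gradient of $z_0$, so its flow $\phi_t$ carries the closed hemisphere $C_+=\{z_0\geq0\}$ uniformly to $e$. Its linearization at $e$ is $-\mathrm{id}$. Thus for a small coordinate ball $D\subset M$ centered at $e$ and large $T$, the flow exists on $C_+\cup\overline D$ up to time $T$, and
\[ \phi_T(C_+\cup\overline D)\subset\tfrac14D. \]
By (a) and (b) there is an automorphism $g_+$ of $M$, isotopic to the identity, with $g_+(C_+\cup\overline D)\subset\frac12D$. The iterates of a holomorphic map from a ball to a relatively compact subset of itself converge uniformly to a fixed point, by the Earle--Hamilton theorem. So $O_+=g_+^{-1}(D)$ is a neighborhood of $C_+$ on which the iterates of $g_+$ converge uniformly to a point.

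The same argument with $-\xi$ and $-e$ gives $g_-$ and a neighborhood $O_-$ of the opposite hemisphere. Let $F_2$ act through $g_+$ and $g_-$. Both $O_\pm$ are compressible and their union contains $S^3$, so Corollary \ref{C:two} applies. Finally $M$ is Stein, so $H^2(M;\Oc^*)\simeq H^3(M;\Zb)=\Zb$, with trivial action of $F_2$. By Lemma \ref{L:free} every holomorphic gerbe descends.
\end{proof}

\subsection{An example of complex dimension two}

\begin{proof}[Proof of Theorem \ref{T:gerbes}(3)]
Glue two copies $X_\pm$ of $\Cb^2$ by the identity along $W=(\Cb^*)^2$, and call the result $\Xc$. It is a non-Hausdorff complex manifold. As an \'etale stack it is presented by the \v{C}ech groupoid of the cover $\{X_+,X_-\}$, whose objects and arrows are Hausdorff.

Since $W$ is Stein, it carries a holomorphic line bundle $L$ whose Chern class generates $H^2(W;\Zb)=\Zb$. Let $x\in H^2(\Xc;\Oc^*)$ be the Mayer--Vietoris coboundary of $L$.

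Let $\Gc$ be any presentation of $\Xc$. For a small ball $D\subset\Cb^2$ around the origin, its two copies $D_\pm\subset X_\pm$ are liftable. Put $N=D_+\cup D_-\subset\Xc$. As $H^1(D_\pm;\Tc)=0$, the coboundary
\[ H^2(D\cap W;\Zb)\simeq H^1(D\cap W;\Tc)\longrightarrow H^2(N;\Tc) \]
is injective. It sends $c_1(L)|_{D\cap W}$ to the restriction of the smooth gerbe underlying $x$. The inclusion $D\cap W\subset W$ is a homotopy equivalence, so this restriction is nonzero. By Proposition \ref{P:obstruction}, $x$ is not given by a cocycle on $\Gc$.
\end{proof}

\section{Where good presentations exist}\label{S:good}

We use the fact that a smooth $d$-manifold with no compact component, $d\geq1$, has the homotopy type of a CW complex of dimension at most $d-1$.

\begin{proof}[Proof of Theorem \ref{T:good}]
(1) Condition \eqref{E:good} is automatic in dimension at most one. In dimension two, refine $\Gc$ so that $\Gc_0$ is a disjoint union of open subsets of $\Rb^2$. Then each $\Gc_k$ admits a local diffeomorphism to $\Rb^2$, so it has no compact component. It is therefore homotopy equivalent to a graph, and \eqref{E:good} holds.

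(2) For $M=S^3$ use Theorem \ref{T:notgood}(1). Suppose $M\neq S^3$. Then $M$ is not covered by the interiors $B$ and $B'$ of two discs. Indeed, if it were, $M\setminus B$ would be a compact region of $B'\simeq\Rb^3$ bounded by a smooth $2$-sphere. By Alexander's theorem this region would be a disc, and $M$ would be $S^3$.

Let a countable group act on $M$, and refine the action groupoid by a cover of $M$ by interiors of discs. Each $\Gc_k$ is then a disjoint union of intersections $B_0\cap\dots\cap B_k$ of interiors of discs. These have no compact components, so they have no cohomology above degree two.

We show that $H^2$ vanishes by induction on $k$, the case $k=0$ being clear. Put $W=B_0\cap\dots\cap B_{k-1}$. The Mayer--Vietoris sequence contains
\[ H^2(W;\Zb)\oplus H^2(B_k;\Zb)\longrightarrow H^2(W\cap B_k;\Zb)\longrightarrow H^3(W\cup B_k;\Zb). \]
The left side is zero by induction. The set $W\cup B_k\subset B_0\cup B_k$ is a proper open subset of the connected manifold $M$. It has no compact component, so the right side is zero as well.

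(3) Let $\Gamma$ act on $M$, and let $\widetilde M$ be the universal cover. Let $\widetilde\Gamma$ be the group of pairs consisting of an element of $\Gamma$ and a lift of its action to $\widetilde M$. Then $[\widetilde M/\widetilde\Gamma]\simeq[M/\Gamma]$. The manifolds of composable arrows of this presentation are $\widetilde\Gamma^k\times\widetilde M$, and their components are contractible.
\end{proof}

\begin{rem}
The gerbes of Theorem \ref{T:gerbes} still have convolution algebras. On a presentation whose object space is a disjoint union of balls, any gerbe is given by a multiplicative line bundle on $\Gc_1$ \cite{BX}, and one can convolve forms with values in that bundle. What Theorem \ref{T:gerbes} shows is that this generality cannot be avoided: for these gerbes no choice of \'etale presentation makes the line bundle trivial.
\end{rem}

\end{document}
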